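\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\DD{\mathcal{D}}
\newcommand\EE{\mathcal{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Infinite derivatives of Weierstrass functions with real frequency ratio and arbitrary phases: the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hardy proved that $\sum a^n\sin(b^nx)$ has no finite derivative when $0<a<1$ and $ab\geq 1$, but that it has an infinite derivative for some of these parameters. For every real $b>1$ we find the critical value $a^*(b)\in(1/b,1)$ at which the infinite derivatives disappear. Below it the sine series has one at the origin. Above it no series $\sum a^n\sin(b^nx+\theta_n)$ has one anywhere, whatever the phases. For the sine series we also decide the case $a=a^*(b)$, except for a bounded countable set of $b$. The set of points with an infinite derivative has positive Hausdorff dimension when $ab$ is near $1$, and its dimension tends to $0$ as $a$ approaches $a^*(b)$. For large $b$ it becomes countable before it vanishes. If in addition $b$ is algebraic, this countable set is, for the sine series, dense when $b$ is a Pisot or Salem number and a single point otherwise.

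\bigskip
{\it AMS 2020 subject classification}: 26A27 (primary), 42A55, 28A78, 11K16 (secondary)

\bigskip
{\it Key words and phrases}: Weierstrass function; infinite derivative; lacunary series; Hausdorff dimension; Pisot number; Salem number.
\end{abstract}

\section{Introduction}

In 1872, K. Weierstrass \cite{Weierstrass} proved that the first of the two functions
\begin{equation*}
C(x)=\sum_{n=0}^\infty a^n\cos(b^nx), \qquad S(x)=\sum_{n=0}^\infty a^n\sin(b^nx) \qquad (0<a<1)
\end{equation*}
has nowhere a derivative, finite or infinite, if $b$ is an odd integer and $ab>1+3\pi/2$. Hardy \cite{Hardy} disposed of finite derivatives: for every real $b$ with $ab\geq1$, neither $C$ nor $S$ has one. He also showed that his theorem fails for infinite derivatives, since $S'(0)=+\infty$ when $ab\geq 1$ and $a(b+1)<2$. This left the problem of finding the parameters for which Weierstrass's stronger conclusion is true.

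Further sufficient conditions were given by Bromwich \cite{Bromwich}, Behrend \cite{Behrend} and Hata \cite{Hata}; they are surveyed in \cite[Chapter 3]{JP}. Hata's theorem is the closest to our work. It allows every real $b$ and every sequence $\theta=(\theta_n)$ of real phases, and states that
\begin{equation*}
W_\theta(x):=\sum_{n=0}^\infty a^n\sin(b^nx+\theta_n)
\end{equation*}
has no finite or infinite derivative if $ab\geq\gamma^*$. Here
\begin{equation*}
\gamma^*:=1+\frac{1}{|\cos\tau|}\approx 5.603,
\end{equation*}
and $\tau\approx4.493$ is the least positive root of $\tan\tau=\tau$. Hardy's examples all have $ab<2$, so a wide gap separates the two results. Moreover, Hata's condition is empty for $b\leq\gamma^*$.

We close this gap for every real $b>1$. The answer is expressed through the bilateral series
\begin{equation*}
H_a(t):=\sum_{n\in\ZZ}a^n\sin(b^nt), \qquad 1/b<a<1.
\end{equation*}
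There is exactly one value $a=a^*(b)$ for which the minimum of $H_a$ on $[1,b]$ is zero. For smaller $a$ we have $S'(0)=+\infty$, and for larger $a$ no $W_\theta$ has an infinite derivative at any point. So among all points and all phases, the origin of the sine series is the last to keep an infinite derivative. Hata's constant is the limit of $b\,a^*(b)$ as $b\to\infty$.

When $b$ is not an integer, little can be said about the sequence $b^nx$ modulo $2\pi$ for an individual $x$, and our proof of the threshold avoids studying it. An infinite derivative forces a pair of inequalities, one for each side of $x$, on all limits of shifts of the sequence $(b^nx+\theta_n)$. These inequalities are linear in the cosines and sines of its terms, so they can be averaged over the shifts. The average is the inequality $H_a\geq0$. Arithmetic enters only when we ask which points still have an infinite derivative just below $a^*(b)$, and it is there that Pisot and Salem numbers appear.

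More is known for functions built from piecewise linear pieces, where digit expansions are available. The infinite derivatives of Takagi's function were described by Allaart and Kawamura \cite{AK} and Kr\"uppel \cite{Kruppel}; for other integer bases see \cite{FGL,Zhu}. For Okamoto's self-affine functions, Allaart \cite{Allaart} reduced the question to a pair of conditions on the shifts of the ternary expansion, and found parameter ranges in which the set of such points is empty, countable, or of positive dimension. Lemma \ref{lem:blow-up} below is a reduction of the same kind.

\section{Notation and main results} \label{sec:results}

Throughout, $b>1$ is real and $1/b\leq a<1$. In this range $W_\theta$ has no finite derivative (see \cite{Hardy}, and \cite[Theorem 2.1]{Johnsen} for arbitrary phases). The functions $S$ and $C$ correspond to $\theta\equiv0$ and $\theta\equiv\pi/2$. For a function $f$, put
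\begin{equation*}
\DD_\infty(f):=\{x\in\RR: f'(x)=\pm\infty\},
\end{equation*}
where the derivative is two-sided. We write $\dim_H$ for Hausdorff dimension and $\|y\|$ for the distance from $y$ to $\ZZ$. Countable sets may be finite or empty.

Since $H_a(t/b)=aH_a(t)$, the sign of $H_a$ on $(0,\infty)$ is governed by
\begin{equation*}
m(a):=\min_{1\leq t\leq b}H_a(t).
\end{equation*}

\begin{proposition} \label{prop:critical}
The function $m$ has a unique zero $a^*=a^*(b)$ in $(1/b,1)$. It is positive on $(1/b,a^*)$ and negative on $(a^*,1)$.
\end{proposition}

Two sets of ratios play a special role:
\begin{gather*}
\PP:=\{b>1: \|\xi b^n\|\to0\ \mbox{for some $\xi\neq0$}\},\\
\EE:=\Big\{b>1: \inf_{\xi\neq0}\ \limsup_{n\to\infty}\|\xi b^n\|=0\Big\}.
\end{gather*}
Clearly $\PP\subset\EE$. We use the following classical facts \cite{Pisot}, \cite[Chapters 2 and 3]{Bugeaud}. The set $\EE$ is countable. Its algebraic elements are exactly the Pisot and Salem numbers, that is, the algebraic integers $b>1$ whose other conjugates have modulus at most $1$. The algebraic elements of $\PP$ are exactly the Pisot numbers.

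In the statements below, $b_0$ is an absolute constant, which is fixed in Section \ref{sec:large}.

\begin{theorem} \label{thm:main}
Let $b>1$ be any real number.
\begin{enumerate}[(i)]
\item If $a<a^*$, then $S'(0)=+\infty$.
\item If $a>a^*$, then for every $\theta$ and every $x\in\RR$,
\begin{equation}
\begin{split}
\liminf_{h\to0}\frac{W_\theta(x+h)-W_\theta(x)}{h}&=-\infty,\\
\limsup_{h\to0}\frac{W_\theta(x+h)-W_\theta(x)}{h}&=+\infty.
\end{split}
\label{eq:derivates}
\end{equation}
\item If $a=a^*$, then $\DD_\infty(W_\theta)=\emptyset$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\theta$ is constant, and either $b\notin\PP$ or $b\in\ZZ$;
\item $\theta$ is arbitrary and $b\geq b_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
(a) At $a=a^*$ we have $S(h)=H_a(h)+O(|h|)$ and $H_a(h)/h\geq0$, so \eqref{eq:derivates} fails for $S$ at $0$. Thus, for every $b>1$, property \eqref{eq:derivates} holds for all $\theta$ and $x$ if and only if $a>a^*$.

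(b) Let $b$ lie outside the countable set $(\PP\setminus\ZZ)\cap(1,b_0)$. Then $S$ has nowhere a finite or infinite derivative if and only if $a\geq a^*$. For $b$ in that set, the single value $a=a^*$ is left undecided.
\end{remark}

\begin{example}
Take $b=2$, $a=0.9$ and $t=28\pi/15$. The sequence $(\sin(2^nt))_{n\geq0}$ has period $4$, and the terms of $H_a(t)$ with $n\geq0$ add up to less than $-5$. The terms with $-4\leq n\leq-1$ add up to less than $3$, and those with $n\leq-5$ to at most $t\sum_{k\geq5}(1.8)^{-k}<0.7$. Hence $a^*(2)<0.9$, and $\sum(0.9)^n\sin(2^nx+\theta_n)$ never has an infinite derivative, although $ab$ is only $1.8$.
\end{example}

Our second theorem describes how $\DD_\infty(W_\theta)$ shrinks.

\begin{theorem} \label{thm:size}
Let $b>1$.
\begin{enumerate}[(i)]
\item There is $a_1>1/b$ such that $\dim_H\DD_\infty(W_\theta)>0$ for all $a<a_1$ and all $\theta$.
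\item As $a\uparrow a^*$, $\sup_\theta\dim_H\DD_\infty(W_\theta)\to0$.
\item If $b\geq b_0$, there is $a_2<a^*$ such that $\DD_\infty(W_\theta)$ is countable for all $a>a_2$ and all $\theta$.
\end{enumerate}
\end{theorem}

For the two classical series, the last surviving points depend on the arithmetic of $b$.

\begin{theorem} \label{thm:arithmetic}
\begin{enumerate}[(i)]
\item If $b\in\EE$, then $\DD_\infty(S)$ is dense in $\RR$ for every $a<a^*$.
\item If $b\notin\EE$ and $b\geq b_0$, then $\DD_\infty(S)=\{0\}$ and $\DD_\infty(C)=\emptyset$ for all $a<a^*$ sufficiently close to $a^*$.
\item If $b$ is a Pisot or Salem number whose minimal polynomial $P$ satisfies $4\mid P(1)$, then $\DD_\infty(C)\neq\emptyset$ for every $a<a^*$. No other algebraic number $b\geq b_0$ has this property.
\end{enumerate}
\end{theorem}

For instance, $a^*(b)$ is also the exact threshold for the cosine series when $b=2+\sqrt5$. For most large $b$, part (ii) shows that $C$ loses its infinite derivatives strictly earlier than $S$. We do not find the exact value at which this happens. However, to first order in $1/b$ the phases make no difference:

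\begin{proposition} \label{prop:asymptotic}
As $b\to\infty$, we have $b\,a^*(b)\to\gamma^*$. If $\gamma\in(1,\gamma^*)$ is fixed and $a=\gamma/b$, then $\inf_\theta\dim_H\DD_\infty(W_\theta)\to1$.
\end{proposition}

Section \ref{sec:shifts} contains the averaging argument. In Section \ref{sec:threshold} we prove Proposition \ref{prop:critical}, the first two parts of Theorem \ref{thm:main}, and Theorem \ref{thm:size}(i). Section \ref{sec:critical} treats $a$ at or near $a^*$ for general $b$, and Section \ref{sec:large} does so for large $b$. Theorem \ref{thm:arithmetic} is proved in Section \ref{sec:Pisot}.

\section{Inequalities along all shifts} \label{sec:shifts}

In this section $1/b<a<1$. Write $a=b^{-\alpha}$, so that $0<\alpha<1$. The function
\begin{equation*}
B(t):=\sum_{n\in\ZZ}a^n\min\{2,b^n|t|\}
\end{equation*}
is continuous, is positive for $t\neq0$, and satisfies $B(t/b)=aB(t)$. It therefore lies between two positive multiples of $|t|^\alpha$.

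Let $\TT:=\RR/2\pi\ZZ$, and let $\sigma$ be the shift $(\sigma\psi)_n=\psi_{n+1}$ on the compact space $\TT^\ZZ$. For $\psi\in\TT^\ZZ$, define
\begin{equation*}
G_\psi(t):=\sum_{n\in\ZZ}a^n\big[\sin(b^nt+\psi_n)-\sin\psi_n\big].
\end{equation*}
This series is dominated term by term by $B(t)$, and its sum is jointly continuous in $(a,\psi,t)$. We have $G_0=H_a$ and
\begin{equation}
G_\psi(t/b)=aG_{\sigma\psi}(t).
\label{eq:scaling}
\end{equation}
The odd and even parts of $G_\psi$ are
\begin{equation*}
U_\psi(t):=\sum_{n\in\ZZ}a^n\cos\psi_n\sin(b^nt), \qquad
V_\psi(t):=-\sum_{n\in\ZZ}a^n\sin\psi_n\big(1-\cos(b^nt)\big).
\end{equation*}
Put
\begin{align*}
\Omega_a&:=\{\psi\in\TT^\ZZ: tG_\psi(t)\geq0\ \mbox{for all $t\in\RR$}\}\\
&\phantom{:}=\{\psi\in\TT^\ZZ: U_\psi(t)\geq|V_\psi(t)|\ \mbox{for all $t>0$}\}.
\end{align*}
By \eqref{eq:scaling}, $\sigma\Omega_a=\Omega_a$. By continuity, the set $\{(a,\psi):\psi\in\Omega_a\}$ is closed in $(1/b,1)\times\TT^\ZZ$.

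The first lemma uses a standard Fourier test; compare \cite{Johnsen}.

\begin{lemma} \label{lem:nonzero}
No $G_\psi$ vanishes identically.
\end{lemma}

\begin{proof}
Choose a Schwartz function $\chi$ such that $\int\chi(t)e^{i\omega t}\,dt$ equals $1$ at $\omega=1$ and vanishes for $\omega\notin(1/b,b)$. Integrating term by term gives $\int G_\psi\chi=e^{i\psi_0}/(2i)\neq0$.
\end{proof}

Given $\theta$ and $x$, the {\em phase sequence} of $x$ is the element $\psi\in\TT^\ZZ$ with $\psi_n=b^nx+\theta_n$ for $n\geq0$ and $\psi_n=0$ for $n<0$. For $N\geq0$,
\begin{equation}
a^{-N}\big[W_\theta(x+b^{-N}t)-W_\theta(x)\big]=G_{\sigma^N\psi}(t)-R_N(t),
\label{eq:blow-up}
\end{equation}
where $R_N(t):=\sum_{n<-N}a^n\sin(b^nt)$.

\begin{lemma} \label{lem:blow-up}
Let $\psi$ be the phase sequence of $x$.
\begin{enumerate}[(i)]
\item If the lower limit in \eqref{eq:derivates} is greater than $-\infty$, then every limit point of $(\sigma^N\psi)_{N\geq0}$ belongs to $\Omega_a$.
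\item If $W_\theta'(x)=+\infty$ and $t>0$, then for all sufficiently large $N$,
\begin{equation}
U_{\sigma^N\psi}(t)-|V_{\sigma^N\psi}(t)|\geq R_N(t)\geq \tfrac12\,t\,(ab)^{-N-1}.
\label{eq:two-sided}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose the difference quotients at $x$ are at least $-M$ for small $|h|$. For fixed $t$ and large $N$, \eqref{eq:blow-up} gives
\begin{equation*}
t\big(G_{\sigma^N\psi}(t)-R_N(t)\big)\geq-Mt^2(ab)^{-N}.
\end{equation*}
Now let $N\to\infty$ along a subsequence, noting that $R_N(t)\to0$.

(ii) For large $N$ the left side of \eqref{eq:blow-up} is positive at $t$ and negative at $-t$. Since $R_N$ is odd, this gives the first inequality. The second holds because $\sin u\geq u/2$ for $0\leq u\leq1$.
\end{proof}

The following lemma is the main step. It says that if $\Omega_a$ contains any sequence, then it contains the zero sequence.

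\begin{lemma} \label{lem:average}
If $\Omega_a\neq\emptyset$, then $H_a(t)\geq0$ for all $t>0$.
\end{lemma}

\begin{proof}
Consider the continuous function
\begin{equation*}
\Lambda(\psi):=\int_0^\infty U_\psi(t)e^{-t}\,dt=\sum_{n\in\ZZ}w_n\cos\psi_n, \qquad w_n:=\frac{(ab)^n}{1+b^{2n}}.
\end{equation*}
For $\psi\in\Omega_a$ and $t>0$ we have $2U_\psi(t)=|G_\psi(t)|+|G_\psi(-t)|$. So $\Lambda>0$ on $\Omega_a$ by Lemma \ref{lem:nonzero}, and by compactness there is $c>0$ with $\Lambda\geq c$ on $\Omega_a$.

Fix $\psi\in\Omega_a$, and choose a sequence of integers $K\to\infty$ along which $K^{-1}\sum_{k=0}^{K-1}\cos\psi_k$ converges, say to $\bar c$. Along this sequence, $K^{-1}\sum_{k=0}^{K-1}\cos\psi_{n+k}\to\bar c$ for every $n\in\ZZ$. Dominated convergence yields
\begin{equation*}
\bar c\sum_{n\in\ZZ}w_n=\lim\frac1K\sum_{k=0}^{K-1}\Lambda(\sigma^k\psi)\geq c,
\end{equation*}
so $\bar c>0$. In the same way, for every $t>0$,
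\begin{equation*}
\bar c\,H_a(t)=\lim\frac1K\sum_{k=0}^{K-1}U_{\sigma^k\psi}(t)\geq0. \qedhere
\end{equation*}
\end{proof}

\section{The critical value} \label{sec:threshold}

To see that $m$ takes negative values, however close $b$ is to $1$, we need a local form of Sidon's inequality. Its proof is the classical argument with Riesz products \cite{Zygmund}.

\begin{lemma} \label{lem:blocks}
There is an integer $p=p(b)\geq1$ such that, for every $\theta$, the set of $x\in[0,1]$ satisfying
\begin{equation}
\sum_{n=kp}^{kp+p-1}\cos(b^nx+\theta_n)\geq1, \qquad k=0,1,2,\dots,
\label{eq:blocks}
\end{equation}
has positive Hausdorff dimension.
\end{lemma}

\begin{proof}
Let $g_n(y)=\cos(b^ny+\varphi_n)$ with arbitrary phases $\varphi_n$, and let $I$ be a closed interval of length $1/3$. Let $\chi\geq0$ be a translate of a fixed smooth function, with integral $1$ and support in $I$. Then $|\int\chi(y)e^{i\omega y}dy|\leq c_0\omega^{-2}$, where $c_0$ is absolute. Take an integer $q\geq1$ with $\delta:=1/(b^q-1)\leq(1-1/b)/2$, and put
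\begin{equation*}
\Pi_j:=\prod_{l=1}^j(1+g_{lq}), \qquad D_0:=\Pi_0=1, \qquad D_j:=\Pi_j-\Pi_{j-1}=g_{jq}\Pi_{j-1}.
\end{equation*}
As a sum of exponentials, $\Pi_{j-1}$ has coefficients of total modulus at most $2^{j-1}$, and frequencies of modulus at most $\delta b^{jq}$.

Let $E_{n,j}:=g_nD_j-\frac12\Pi_{j-1}$ if $n=jq>0$, and $E_{n,j}:=g_nD_j$ otherwise. All frequencies of $E_{n,j}$ have modulus at least $\frac12(1-1/b)\max\{b^n,b^{jq}\}$. For $j\geq1$, those of $D_j$ have modulus at least $b^{jq}/2$. Hence, with $c_1$ depending only on $b$,
\begin{equation*}
\Big|\int\chi E_{n,j}\Big|\leq c_12^jb^{-n-jq}\quad(n,j\geq0), \qquad \Big|\int\chi D_j\Big|\leq c_12^jb^{-jq}\quad(j\geq1).
\end{equation*}
Fix $q$ so large that also $\sum_{j\geq1}c_12^jb^{-jq}\leq1/2$. Then $1/2\leq\int\chi\Pi_j\leq3/2$ for all $j$. For $p=Jq+1$ and $f=\sum_{n<p}g_n$ we obtain
\begin{equation*}
\int\chi f\,\Pi_J=\frac12\sum_{j=1}^J\int\chi\Pi_{j-1}+\sum_{n<p}\sum_{j\leq J}\int\chi E_{n,j}\geq\frac J4-c_2,
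\end{equation*}
with $c_2$ depending only on $b$. We can therefore fix $J$, depending only on $b$, so that $b^{-p}\leq1/3$ and $\max_If\geq1+1/(b-1)$. Since $|f'|\leq b^p/(b-1)$, it follows that $f\geq1$ on a closed subinterval of $I$ of length $b^{-p}$.

Apply this with $y=b^{kp}x$ and $\varphi_n=\theta_{kp+n}$. Each outer third of any interval of length $b^{-kp}$ then contains a closed interval of length $b^{-(k+1)p}$ on which the $k$th inequality in \eqref{eq:blocks} holds. Starting from $[0,1]$, we get a Cantor set on which all of them hold. Its dimension is at least $\log2/(p\log b)$ by \cite[Example 4.6]{Falconer}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
The function $m$ is continuous. For $1\leq t\leq b$ and $n\leq-1$ we have $\sin(b^nt)\geq b^nt\sin1$. Thus
\begin{equation}
H_a(t)\geq\frac{t\sin1}{ab-1}-\frac1{1-a}, \qquad 1\leq t\leq b,
\label{eq:crude}
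\end{equation}
and $m(a)>0$ for $a$ near $1/b$.

Lemma \ref{lem:blocks} with $\theta\equiv\pi/2$ provides $t\in(0,1]$ such that $\sum_{n=0}^{N}\sin(b^nt)\to-\infty$. By Abel summation, $\sum_{n\geq0}a^n\sin(b^nt)\to-\infty$ as $a\uparrow1$. The terms of $H_a(t)$ with $n<0$ contribute at most $1/(ab-1)$. So $m(a)<0$ for $a$ near $1$.

It remains to show that $m(a)\geq0$ implies $m(a')>0$ for $1/b<a'<a$. Let $P_y(s)=y/(\pi(s^2+y^2))$ be the Poisson kernel. Since $B(s)=O(|s|^\alpha)$ with $\alpha<1$, we may convolve $H_a$ with $P_y$ term by term. As $H_a$ is odd, this gives
\begin{equation*}
u(t,y):=\sum_{n\in\ZZ}a^ne^{-b^ny}\sin(b^nt)=\int_0^\infty\big[P_y(t-s)-P_y(t+s)\big]H_a(s)\,ds.
\end{equation*}
The bracket is positive for $t,s,y>0$. On $(0,\infty)$, $H_a$ is nonnegative and not identically zero. So $u(t,y)>0$ for $t,y>0$. Write $a'=ab^{-\beta}$ with $\beta>0$. Since the series for $H_{a'}(t)$ converges absolutely, Fubini's theorem gives
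\begin{equation*}
\Gamma(\beta)H_{a'}(t)=\int_0^\infty y^{\beta-1}u(t,y)\,dy>0, \qquad t>0. \qedhere
\end{equation*}
\end{proof}

We record an elementary estimate. Let $\gamma=ab\geq1$ and $b^{-N}\leq|h|<b^{1-N}$. Apply Taylor's formula to the terms with $n<N$, and bound the others trivially. This gives
\begin{equation}
\left|\frac{W_\theta(x+h)-W_\theta(x)}{h}-\sum_{n=0}^{N-1}\gamma^n\cos(b^nx+\theta_n)\right|\leq\left(\frac{b}{2(b-1)}+\frac2{1-a}\right)\gamma^N.
\label{eq:Taylor}
\end{equation}
For $1/b<a<a^*$, let $\rho(a):=\min_{1\leq t\leq b}H_a(t)/B(t)$, which is positive by Proposition \ref{prop:critical}. Put also $\rho(1/b):=1$.

\begin{lemma} \label{lem:sufficient}
Let $a<a^*$. If $\limsup_{n\to\infty}\operatorname{dist}(b^nx+\theta_n,2\pi\ZZ)<\rho(a)$, then $W_\theta'(x)=+\infty$.
\end{lemma}

\begin{proof}
For $a=1/b$ this follows from \eqref{eq:Taylor}. Let $a>1/b$, and suppose the distances are at most $\eps<\rho(a)$ for $n\geq n_0$. Differentiation in $\varphi$ shows that
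\begin{equation*}
|\sin(u+\varphi)-\sin\varphi-\sin u|\leq|\varphi|\min\{2,|u|\}.
\end{equation*}
The terms with $n<n_0$ contribute $O(|h|)$ both to $W_\theta(x+h)-W_\theta(x)$ and to $H_a(h)$. The ratio $H_a/B$ is invariant under $t\mapsto bt$, so
\begin{equation*}
\frac{W_\theta(x+h)-W_\theta(x)}{h}\geq\frac{H_a(|h|)-\eps B(h)}{|h|}-O(1)\geq(\rho(a)-\eps)\frac{B(h)}{|h|}-O(1).
\end{equation*}
The right side tends to $+\infty$ as $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
Part (i) is a special case of Lemma \ref{lem:sufficient}. If $a>a^*$, then $m(a)<0$, so $\Omega_a=\emptyset$ by Lemma \ref{lem:average}. Every sequence in $\TT^\ZZ$ has a limit point, so Lemma \ref{lem:blow-up}(i) gives the first half of \eqref{eq:derivates}. The second half follows because $-W_\theta=W_{\theta+\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(i)]
Let $x$ satisfy \eqref{eq:blocks}. Take $\gamma=ab$ so close to $1$ that $a\leq b^{-1/2}$ and $p(\gamma^p-1)\leq1/2$. Then the $k$th block of $p$ terms of the sum in \eqref{eq:Taylor} is at least $\gamma^{kp}/2$. With $K=\lfloor N/p\rfloor$, the difference quotient is thus at least
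\begin{equation*}
\frac12\sum_{k=0}^{K-1}\gamma^{kp}-c_3\gamma^{Kp},
\end{equation*}
where $c_3$ depends only on $b$. This tends to $+\infty$ whenever $2c_3(\gamma^p-1)<1$, including when $\gamma=1$. Lemma \ref{lem:blocks} completes the proof.
\end{proof}

\section{Behavior at and near $a^*$} \label{sec:critical}

From now on, $t_0\in[1,b]$ denotes a zero of $H_{a^*}$. Put
\begin{equation*}
\kappa_n:=(a^*)^n\sin(b^nt_0), \qquad \lambda_n:=(a^*)^n\big(1-\cos(b^nt_0)\big).
\end{equation*}
Both sequences decay exponentially as $n\to\pm\infty$, and neither is identically zero. When $a=a^*$,
\begin{equation}
\sum_n\kappa_n=0, \qquad U_\psi(t_0)=\sum_n\kappa_n\cos\psi_n, \qquad V_\psi(t_0)=-\sum_n\lambda_n\sin\psi_n.
\label{eq:kernels}
\end{equation}
Call $\psi\in\TT^\ZZ$ {\em critical} if, for $a=a^*$, we have $U_{\sigma^k\psi}(t_0)=V_{\sigma^k\psi}(t_0)=0$ for all $k\in\ZZ$.

\begin{lemma} \label{lem:critical}
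There is an integer $Q\geq1$ such that every critical $\psi$ satisfies $\psi_0-2\psi_Q+\psi_{2Q}=0$ in $\TT$.
\end{lemma}

\begin{proof}
The series $\sum\kappa_nz^n$ and $\sum\lambda_nz^n$ are analytic in an annulus around the unit circle. Let $Z$ be the finite set of points of the circle at which at least one of them vanishes. Each series is a polynomial with roots in $Z$, multiplied by a Laurent series with no zero on the circle. The coefficient sequence of this second factor is invertible in the convolution algebra $\ell^1(\ZZ)$. So if $\psi$ is critical, then $(\cos\psi_n)$ and $(\sin\psi_n)$ satisfy linear recurrences with characteristic roots in $Z$. As they are bounded,
\begin{equation*}
e^{i\psi_n}=\sum_{z\in Z}A_zz^n, \qquad n\in\ZZ,
\end{equation*}
for some complex numbers $A_z$.

Let $Q$ be the order of the torsion subgroup of the multiplicative group generated by $Z$. The numbers $z^Q$, $z\in Z$, generate a free abelian group, which we order compatibly with multiplication. Collecting terms, write $e^{i\psi_{kQ}}=\sum_wA'_ww^k$, with distinct $w$ in this group and all $A'_w\neq0$. Suppose the largest of these, $w_+$, differs from the smallest, $w_-$. Then $(w_+/w_-)^k$ has a nonzero coefficient in the expansion of $|e^{i\psi_{kQ}}|^2=1$, contrary to the linear independence of distinct characters of $\ZZ$. Hence $e^{i\psi_{kQ}}=A'w^k$ for a single $w$, and the lemma follows.
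\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)(a)]
Let $a=a^*$. Replacing $\theta$ by $\theta+\pi$ if necessary, suppose that $W_\theta'(x)=+\infty$, and let $\psi$ be the phase sequence of $x$. By \eqref{eq:kernels}, for every $K$,
\begin{equation*}
\sum_{N=0}^{K-1}U_{\sigma^N\psi}(t_0)=\sum_n\kappa_n\sum_{N=0}^{K-1}(\cos\psi_{N+n}-\cos\psi_N)\leq2\sum_n|n\kappa_n|<\infty.
\end{equation*}
Together with \eqref{eq:two-sided}, this shows that $U_{\sigma^N\psi}(t_0)\to0$ and $V_{\sigma^N\psi}(t_0)\to0$. So every limit point of $(\sigma^N\psi)$ is critical. Since $\theta$ is constant, Lemma \ref{lem:critical} gives
\begin{equation*}
\|\xi b^n\|\to0, \qquad \xi:=x(b^Q-1)^2/2\pi.
\end{equation*}
If $b\notin\PP$, this forces $x=0$. If $b\in\ZZ$, then $\|\xi b^{n+1}\|=b\|\xi b^n\|$ for large $n$, so $\xi b^n$ is eventually an integer and $x/2\pi$ is rational.

In both cases $\psi_n=\psi'_n$ for all large $n$, where $\psi'\in\TT^\ZZ$ is periodic. Then $\psi'$ is a limit point of $(\sigma^N\psi)$, so it is critical, and $G_{\psi'}(b^{-N}t_0)=0$ for all $N$ by \eqref{eq:scaling}. But $W_\theta(x+h)-W_\theta(x)=G_{\psi'}(h)+O(|h|)$. The difference quotients at $x$ are therefore bounded along $h=b^{-N}t_0$, a contradiction.
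\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(ii)]
It suffices to consider the points where $W_\theta'=+\infty$. Define the closed set
\begin{equation*}
F:=\left\{\psi\in\TT^\ZZ:\left\|\frac{\psi_0-2\psi_Q+\psi_{2Q}}{2\pi}\right\|\geq\frac1{2(b+1)}\right\}.
\end{equation*}
If $\psi$ is the phase sequence of $x$, call $n\geq0$ {\em bad} for $x$ when $\sigma^n\psi\in F$. Fix $\delta\in(0,1/2)$. We claim that for $a$ close enough to $a^*$, for every $\theta$ and every $x$ with $W_\theta'(x)=+\infty$, the bad indices have upper density less than $\delta$.

Suppose this fails along $a_k\uparrow a^*$. Take weak limits of the empirical measures of the corresponding orbits. By Lemma \ref{lem:blow-up}(i), we get shift-invariant probability measures $\mu_k$ on $\Omega_{a_k}$ with $\mu_k(F)\geq\delta$. A weak limit $\mu$ of these is an invariant measure on $\Omega_{a^*}$ with $\mu(F)\geq\delta$. For $a=a^*$, invariance and \eqref{eq:kernels} give $\int U_\psi(t_0)\,d\mu=0$. Since $U_\psi(t_0)\geq|V_\psi(t_0)|$ on $\Omega_{a^*}$, it follows that $\mu$-almost every $\psi$ is critical. Then $\mu(F)=0$ by Lemma \ref{lem:critical}. This contradiction proves the claim.

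We finish with the counting argument of Erd\H{o}s and Kahane (see \cite{PSS}). Put $\xi=x(b^Q-1)^2/2\pi$ and $\vartheta_n=(\theta_n-2\theta_{n+Q}+\theta_{n+2Q})/2\pi$. Write $\xi b^n+\vartheta_n=K_n+e_n$, with $K_n\in\ZZ$ and $|e_n|\leq1/2$. Then
\begin{equation*}
K_{n+1}-bK_n-\vartheta_{n+1}+b\vartheta_n=be_n-e_{n+1}.
\end{equation*}
Given $K_n$, there are at most $b+2$ possibilities for $K_{n+1}$, and at most one if neither $n$ nor $n+1$ is bad. Also, $K_N$ confines $\xi$ to an interval of length $b^{-N}$. Consider the points $x$ in a fixed bounded interval that have at most $\delta N$ bad indices $n\leq N$. They are covered by
\begin{equation*}
O\Big((b+2)^{2\delta N}\sum_{j\leq\delta N}\tbinom{N+1}{j}\Big)
\end{equation*}
intervals of length $O(b^{-N})$. By the claim, each point with $W_\theta'(x)=+\infty$ satisfies this bound on bad indices for all large $N$. Taking a countable union, we obtain
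\begin{equation*}
\dim_H\DD_\infty(W_\theta)\leq\frac{2\delta\log(b+2)-\delta\log\delta-(1-\delta)\log(1-\delta)}{\log b}.
\end{equation*}
This bound does not depend on $\theta$, and it tends to $0$ with $\delta$.
\end{proof}

\section{The case of large $b$} \label{sec:large}

\begin{proof}[Proof of Proposition \ref{prop:asymptotic}]
Let $a=\gamma/b$, where $\gamma$ ranges over a compact subset of $(1,\infty)$ and $b$ is large. By \eqref{eq:crude} there are constants $T>\tau$ and $c>0$, independent of $b$ and $\gamma$, such that $H_a(t)/t\geq c$ on $[T,b]$. On $[1,T]$, the inequality $|\sin u-u|\leq|u|^3/6$ gives
\begin{equation}
\left|\frac{H_a(t)}t-\frac1{\gamma-1}-\frac{\sin t}t\right|\leq\frac{T^2}{6b^2(\gamma-1)}+\frac a{1-a}.
\label{eq:limit}
\end{equation}
The minimum of $\sin t/t$ on $(0,\infty)$ is attained only at $\tau$, and equals $\cos\tau=-1/(\gamma^*-1)$. So for fixed $\gamma>\gamma^*$ we have $m(a)<0$ when $b$ is large. For fixed $\gamma<\gamma^*$, the ratio $H_a(t)/t$ is bounded below on $[1,b]$ by a positive constant independent of large $b$. This proves that $b\,a^*\to\gamma^*$.

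Fix $\gamma\in(1,\gamma^*)$. On $[1,b]$ we have $B(t)\leq t/(\gamma-1)+2/(1-a)$. Hence there is $\eps\in(0,1)$ with $\rho(a)>\eps$ for all large $b$. The condition $\operatorname{dist}(b^nx+\theta_n,2\pi\ZZ)\leq\eps$ defines intervals of length $2\eps b^{-n}$, with centers $2\pi b^{-n}$ apart. Each contains at least $\eps b/\pi-2$ of the intervals for $n+1$. By \cite[Example 4.6]{Falconer}, the set on which all these conditions hold has dimension at least $\log(\eps b/\pi-2)/\log b$. It lies in $\DD_\infty(W_\theta)$ by Lemma \ref{lem:sufficient}.
\end{proof}

The same proof, applied with $\gamma=b\,a^*$, shows that $t_0\leq T$ for large $b$, and then \eqref{eq:limit} gives $t_0\to\tau$. Now $1-\cos\tau>1.21$. So we may choose $b_0$ such that, for $b\geq b_0$,
\begin{equation}
5<b\,a^*<6, \qquad t_0<5, \qquad \lambda_0>1.2, \qquad \sum_{n\neq0}p_n3^{|n|}\leq\frac12,
\label{eq:b0}
\end{equation}
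where $p_n:=63(6/b)^{|n|}$. The last condition implies that $b>1000$.

\begin{lemma} \label{lem:contraction}
Let $b\geq b_0$, $a=a^*$ and $\psi\in\TT^\ZZ$. Suppose that
\begin{equation*}
U_{\sigma^k\psi}(t)\geq|V_{\sigma^k\psi}(t)| \qquad\mbox{for all $k\geq0$ and $t\in\{\pi/2,\pi,t_0\}$}.
\end{equation*}
Put $s_n=|\sin\psi_n|$. Then $\cos\psi_n>0$ for all $n\geq0$, and
\begin{equation}
U_\psi(t_0)\leq\sum_{n\geq0}a^ns_n^2, \qquad s_0\leq\sum_{n\neq0}p_ns_n.
\label{eq:contraction}
\end{equation}
\end{lemma}

\begin{proof}
Take $k=0$ and isolate the term $n=0$. At $t=\pi$ the hypothesis gives
\begin{equation*}
2s_0\leq\frac{\pi}{ab-1}+\frac{3a}{1-a}+\frac{\pi^2}{2(ab^2-1)}<1.
\end{equation*}
At $t=\pi/2$ it gives
\begin{equation*}
\cos\psi_0\geq-\frac{\pi}{2(ab-1)}-\frac a{1-a}>-\frac12.
\end{equation*}
Together these imply $\cos\psi_0>0$. The same argument applies to every $k\geq0$.

It follows that $1-\cos\psi_n\leq s_n^2$ for $n\geq0$. For $n<0$ we have $\kappa_n>0$. So by \eqref{eq:kernels},
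\begin{equation*}
U_\psi(t_0)=-\sum_n\kappa_n(1-\cos\psi_n)\leq\sum_{n\geq0}a^ns_n^2\leq\sum_{n\geq0}a^ns_n.
\end{equation*}
On the other hand, $U_\psi(t_0)\geq|V_\psi(t_0)|\geq1.2\,s_0-\sum_{n\neq0}\lambda_ns_n$. Hence
\begin{equation*}
0.2\,s_0\leq\sum_{n\geq1}3a^ns_n+\sum_{n\leq-1}\frac{25}2(ab^2)^ns_n.
\end{equation*}
Both $a$ and $1/(ab^2)$ are less than $6/b$, which gives the second inequality in \eqref{eq:contraction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)(b)]
As before, it suffices to rule out $W_\theta'(x)=+\infty$. Suppose this holds, let $\psi$ be the phase sequence of $x$, and put $s_n=|\sin\psi_n|$. By \eqref{eq:two-sided} there is $N_0$ such that Lemma \ref{lem:contraction} applies to $\sigma^N\psi$ for all $N\geq N_0$. Let
\begin{equation*}
M:=\sup_{N\in\ZZ}\max\{0,\,s_N-3^{N_0-N}\}.
\end{equation*}
The indices $N<N_0$ contribute zero to this supremum. For $N\geq N_0$, \eqref{eq:b0} and \eqref{eq:contraction} give
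\begin{equation*}
s_N\leq\sum_{n\neq0}p_n\big(3^{N_0-N-n}+M\big)\leq\tfrac12\,3^{N_0-N}+\tfrac12M.
\end{equation*}
Thus $M\leq M/2$, so $M=0$. The first inequality in \eqref{eq:contraction} now shows that $U_{\sigma^N\psi}(t_0)=O(9^{-N})$. This contradicts \eqref{eq:two-sided}, because $ab<6$.
\end{proof}

The next lemma is a partial converse to Lemma \ref{lem:sufficient}.

\begin{lemma} \label{lem:necessary}
Let $b\geq b_0$ and $\eps>0$. There is $a_\eps<a^*$ such that, for all $a>a_\eps$ and all $\theta$,
\begin{equation*}
W_\theta'(x)=+\infty\quad\Longrightarrow\quad\left\|\frac{b^nx+\theta_n}{2\pi}\right\|<\eps\ \mbox{ for all large $n$}.
\end{equation*}
Consequently, every $x\in\DD_\infty(W_\theta)$ satisfies $\|(b^nx+\theta_n)/\pi\|<2\eps$ for all large $n$.
\end{lemma}

\begin{proof}
If $\psi\in\Omega_{a^*}$, then Lemma \ref{lem:contraction} applies to every shift of $\psi$. Hence $\sup_n|\sin\psi_n|\leq\frac12\sup_n|\sin\psi_n|$, and $\cos\psi_n>0$ for all $n$. So $\Omega_{a^*}=\{0\}$. Since $\{(a,\psi):\psi\in\Omega_a\}$ is closed and $\Omega_a=\emptyset$ for $a>a^*$, compactness provides $a_\eps\in(1/b,a^*)$ such that $\|\psi_0/2\pi\|<\eps$ whenever $a>a_\eps$ and $\psi\in\Omega_a$. Now apply Lemma \ref{lem:blow-up}(i). For the last statement, apply this to both $\theta$ and $\theta+\pi$.
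\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(iii)]
Take $\eps$ with $4\eps(b+1)<1$, and let $a>a_\eps$. Then $\DD_\infty(W_\theta)\subset\bigcup_NX_N$, where $X_N$ is the set of $x$ with $\|(b^nx+\theta_n)/\pi\|<2\eps$ for all $n\geq N$. Let $x,y\in X_N$ and $\xi=(x-y)/\pi$. Then $\|\xi b^n\|<4\eps$ for $n\geq N$. If $|\xi b^n|<4\eps$ for some $n\geq N$, then $|\xi b^{n+1}|<1-4\eps$, and so $|\xi b^{n+1}|<4\eps$. By induction this forces $\xi=0$. Distinct points of $X_N$ are therefore at least $4\pi\eps b^{-N}$ apart, and $X_N$ is countable.
\end{proof}

\section{Pisot and Salem numbers} \label{sec:Pisot}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic}]
(i) Let $a<a^*$ and let $M$ be a positive integer. Choose $\xi>0$ with $\limsup\|\xi b^n\|<\rho(a)/(2\pi M^2)$. After multiplying $\xi$ by an integer power of $b$, we may assume that $1/(bM)\leq\xi\leq1/M$. By Lemma \ref{lem:sufficient}, $S'=+\infty$ at the points $2\pi k\xi$ with $k\in\ZZ$ and $|k|\leq M^2$. Every point of $[-2\pi M/b,2\pi M/b]$ is within $2\pi/M$ of one of them. Now let $M\to\infty$.

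(ii) Since $b\notin\EE$, there is $\eps\in(0,1/4)$ such that $\limsup\|\xi b^n\|>4\eps$ for all $\xi\neq0$. Let $a_\eps<a<a^*$. By Lemma \ref{lem:necessary}, each $x\in\DD_\infty(S)$ satisfies $\|b^nx/\pi\|<2\eps$ for large $n$, so $x=0$. Conversely, $0\in\DD_\infty(S)$ by Theorem \ref{thm:main}(i). A point $x\in\DD_\infty(C)$ would satisfy $\|b^nx/\pi+1/2\|<2\eps$ for large $n$. This requires both $x\neq0$ and $\|2b^nx/\pi\|<4\eps$, which is impossible.

(iii) Let $b$ be a Pisot or Salem number of degree $d$ with $4\mid P(1)$. Let $Y$ be the $d$-dimensional space of real sequences $(y_n)_{n\geq0}$ satisfying the linear recurrence with characteristic polynomial $P$. It is the direct sum of the line spanned by $(b^n)$ and the subspace $Y'$ of bounded solutions. Since $P$ is monic, the integer solutions form a lattice $L$, consisting of the solutions with $y_0,\dots,y_{d-1}\in\ZZ$.

The projection of $L$ to $Y'$ is dense. Otherwise some nonzero linear functional on $Y$ would vanish at $(b^n)$ and take integer values on $L$. Its coefficients would give a nonzero integer polynomial of degree less than $d$ vanishing at $b$, which is impossible.

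Let $y\in Y$ have $y_0=\dots=y_{d-1}=-1/4$. Since $4\mid P(1)$, induction shows that $y_n+1/4\in\ZZ$ for all $n$. Given $a<a^*$, we can add an element of $L$ to $y$ so that its component in $Y'$ has supremum norm less than $\rho(a)/2\pi$. Let $(\xi b^n)$ be the other component. Then $\sup_n\|\xi b^n+1/4\|<\rho(a)/2\pi$, and Lemma \ref{lem:sufficient} with $\theta\equiv\pi/2$ gives $C'(2\pi\xi)=+\infty$.

Conversely, let $b\geq b_0$ be algebraic, and suppose that $\DD_\infty(C)\neq\emptyset$ for every $a<a^*$. By (ii) we have $b\in\EE$, so $b$ is a Pisot or Salem number. As $C$ is even, it has a point with derivative $+\infty$ for each such $a$. By Lemma \ref{lem:necessary}, for every $\eps>0$ there is $\xi$ with $\|\xi b^n+1/4\|<\eps$ for all large $n$. Write $P(X)=\sum_jr_jX^j$. Then
\begin{equation*}
\left\|\frac{P(1)}4\right\|=\Big\|\sum_jr_j\big(\xi b^{n+j}+\tfrac14\big)\Big\|\leq\eps\sum_j|r_j|.
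\end{equation*}
Letting $\eps\to0$ shows that $4\mid P(1)$.
\end{proof}

\end{document}
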